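# The Batchelor–Howells–Townsend $k^{-17/3}$ law for Navier–Stokes and Kolmogorov velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batchelor, Howells and Townsend predicted in 1959 that a strongly diffusive scalar, advected by turbulence with a $k^{-5/3}$ energy spectrum, has spectrum $\frac13\chi\kappa^{-3}k^{-4}E(k)\propto k^{-17/3}$ above the Corrsin wavenumber. Previous proofs concern synthetic velocities and exclude the three-dimensional Kolmogorov case. We prove the closure behind the prediction for stationary weak solutions of the Navier–Stokes equations, uniformly in the viscosity. We deduce that Kolmogorov scaling and a sixth-moment bound on the velocity imply the exponent $-17/3$, with no independence or isotropy assumption. Under stronger Kolmogorov-type hypotheses on the velocity alone, we obtain the constant $\frac13$ and the sharp onset wavenumber. For synthetic fields of any amplitude and any finite-energy power-law spectrum, including Kolmogorov's, we prove the exact law unconditionally.

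## 1. Introduction

Consider a scalar advected by an incompressible velocity on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$:
$$\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta+g.\tag{1}$$
Let $E$ and $E_\theta$ be the spectra of $u$ and $\theta$, and let $\chi=\kappa\langle|\nabla\theta|^2\rangle$. Batchelor, Howells and Townsend [BHT] predicted that at small Prandtl number
$$E_\theta(k)\approx\frac{\chi}{d\,\kappa^3}\,k^{-4}E(k)\tag{2}$$
in the part of the inertial range where diffusion dominates. For $E(k)\sim\varepsilon^{2/3}k^{-5/3}$, this is a $k^{-17/3}$ law starting at the Corrsin wavenumber $(\varepsilon/\kappa^3)^{1/4}$.

Their argument drops $\partial_t\theta$, replaces the part of $u\cdot\nabla\theta$ at wavenumber $k$ by $u_k\cdot\nabla\theta$, and treats these two factors as independent. Gibson [Gi] proposed a competing $k^{-3}$ range. Simulations support (2) [Ch].

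**Previous results.** The best rigorous results that we know are due to Jolly and Wirosoetisno, for synthetic velocities with independent Fourier modes.

- [JW1] treats small velocities in two dimensions.
- [JW2] treats small velocities in three dimensions, with spectrum steeper than $k^{-2}$. As in [JW1], the bound on the remainder has the same order in $k$ as the main term.
- [JW3] treats large time-independent velocities in two dimensions, with spectrum $k^{-3}$ or steeper, for $k\gtrsim\|u\|_\infty^2$ (with $\kappa=1$).

The introduction of [JW3] leaves three problems open: the three-dimensional Kolmogorov spectrum, the classical transition wavenumber, and "the much more difficult case of the Navier–Stokes equations".

White-in-time velocities obey a different law [FW]. The rigorous work on the Batchelor spectrum [BBP] and on the Obukhov–Corrsin range [Ro, DL] concerns wavenumbers at which diffusion is negligible.

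**New results.** We address all three problems.

- Theorem 1 proves the BHT closure for Navier–Stokes flows.
- Theorem 2 shows that Kolmogorov scaling of such a flow implies the $-17/3$ law, and also treats intermittent flows.
- Theorem 3 gives the constant and the classical transition wavenumber for such flows.
- Theorems 4 and 5 prove the exact law for synthetic fields, with no smallness or steepness assumption.

We do not prove that Navier–Stokes solutions with large-scale forcing obey Kolmogorov's laws. As in [BHT], that is a hypothesis wherever it is needed. Nothing is assumed about the scalar or its correlation with the velocity.

## 2. Statements

The fields $u,\theta,g$ are real and have zero spatial mean, and $\operatorname{div}u=0$. The source $g=g(x)\not\equiv0$ is smooth. Lebesgue measure on $\mathbb T^d$ is normalized to have mass one.

A random field is *stationary* if it is equivariant under a measure-preserving time shift of the probability space. Steady fields, and solutions sampled from an invariant measure, are examples. For stationary fields we write
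$$\langle F\rangle=\mathbb E\int_0^1\!\!\int_{\mathbb T^d}F\,dx\,dt,\qquad\|F\|_p=\langle|F|^p\rangle^{1/p},\qquad\delta_yF=F(\cdot-y)-F,$$
and $\|F\|_\infty$ is the essential supremum.

A *Navier–Stokes flow* is a stationary distributional solution, with $\|u\|_3<\infty$, of
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla\pi=\nu\Delta u-\mu u+f.\tag{3}$$
Here $0\le\nu\le\kappa/2$, and $\mu\ge0$ is an optional drag. The force $f$ has Fourier support in $|\xi|\le k_f$, where $k_f\ge1$. It is otherwise arbitrary and may be white in time. In Theorems 1–3, $u$ is a Navier–Stokes flow, $\theta$ is the stationary solution of (1) given by Lemma 6, and $k>2k_f$.

Fix a smooth radial cutoff $\phi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_k$ be the Fourier multiplier $\phi(\xi/k)$, and let $P_k=S_k-S_{k/2}$. More generally, $Q=Q_k$ denotes the multiplier $\varphi(\xi/k)$, where $\varphi\not\equiv0$ is smooth, real, radial and supported in $\frac12\le|\xi|\le2$.

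The $-5/3$ law corresponds to $\|P_ku\|_2\asymp k^{-1/3}$, and the $-17/3$ law to $\|P_k\theta\|_2\asymp k^{-7/3}$. Put
$$\psi=(\kappa-\nu)^{-1}\Delta^{-1}Qu.\tag{4}$$

### The closure

**Theorem 1.** *Let $3\le q<\infty$ and $\|u\|_q\le U$. Then*
$$\|Q\theta-\psi\cdot\nabla\theta\|_{q/3}\le C\|g\|_{C^1}\,k^{-3},$$
*where $C$ depends only on $q,U,\kappa,\mu,\varphi$.*

No regularity of $u$ is assumed. The case $q=3$ covers stationary Leray–Hopf solutions with bounded force. For $q=6$, the error has spectrum $O(k^{-7})$.

### The exponent

A lower bound cannot hold for every source, as noted in [JW1]. For example, if $u=u_1(x_2)e_1$ and $g=g(x_2)$, the scalar does not feel the flow. We therefore use a random source, as in [JW2]:
$$g=\sum_n\gamma_n\zeta_nw_n.$$
The $w_n$ are the nonconstant real Fourier modes $\cos\xi\cdot x$ and $\sin\xi\cdot x$. The $\gamma_n>0$ decay faster than any power of $|\xi|$. The $\zeta_n$ are i.i.d., centered and independent of $u$, with $\mathbb E|\zeta_n|=1$. We write $\mathbb E_g$ for the average over the source.

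**Theorem 2.** *For this source the following hold, with constants $c,C,k_1>0$ independent of $\nu$.*

*(a) Suppose $\|\delta_yu\|_3\le U|y|^{1/3}$ for all $y$, and let $c_0>0$. At every $k\ge k_1$ where $\|P_ku\|_2\ge c_0k^{-1/3}$,*
$$c\,k^{-7/3}\le\mathbb E_g\|P_k\theta\|_1\le C\,k^{-7/3}.$$
*If also $\|u\|_6\le U$, then at these wavenumbers*
$$c\,k^{-7/3}\le\mathbb E_g\|P_k\theta\|_2\le C\,k^{-7/3}.$$

*(b) Suppose $\|u\|_\infty\le U$. Let $1\le p\le\infty$, $s>0$ and $B=1+\sup_jj^s\|P_ju\|_p<\infty$. For all $k\ge k_1$,*
$$c\|P_ku\|_p-CBk^{-s-1/2}\le k^2\,\mathbb E_g\|P_k\theta\|_p\le C\|P_ku\|_p+CBk^{-s-1/2}.$$

*The constants depend only on $U,\kappa,\mu,k_f$, the law of $g$, and either $c_0$ or $(p,s)$.*

Part (a) gives the $-17/3$ law from a fixed wavenumber to the end of the inertial range, however long that range is. Part (b) transfers each scaling exponent of the velocity to the scalar, including intermittency corrections. In two dimensions, for smooth solutions with $\mu>0$ and bounded force, the vorticity maximum principle bounds $\|u\|_\infty$ uniformly in $\nu$.

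### The constant and the range

For $m\le k$, define
$$\alpha_p(k,m)=\frac{\big\|S_m(\psi\otimes\psi)-\frac1d\|\psi\|_2^2\,I\big\|_{p/2}}{\|\psi\|_2^2}.$$
This depends only on the velocity. It measures how far the eddies of size $1/k$, averaged over regions of size $1/m$, are from being homogeneous and isotropic.

**Theorem 3.** *Let $0<h\le1$ and $6\le p\le\infty$. Suppose $\|\delta_yu\|_p\le U|y|^h$ for all $y$, where $U\ge\max(\kappa,\mu)$. Put*
$$\mathrm{Pe}=U/\kappa,\qquad k_C=\mathrm{Pe}^{1/(1+h)},\qquad\Gamma_k=(\chi/\kappa^3)^{1/2}\,Uk^{-2-h}.$$

*(a) For $k\ge k_C$,*
$$\|Q\theta\|_2\le C\,\mathrm{Pe}^{30/p}\,\Gamma_k,\qquad\|Q\theta-\psi\cdot\nabla\theta\|_2\le C\,\mathrm{Pe}^{30/p}\,\frac{k_C}k\,\Gamma_k.$$

*(b) If $\|Qu\|_2\ge c_0Uk^{-h}$ and $k_C\le m\le k$, then*
$$\left|\frac{\|Q\theta\|_2}{\sqrt{\chi/(d\kappa)}\;\|\psi\|_2}-1\right|\le C\,\mathrm{Pe}^{30/p}\Big(\alpha_p(k,m)+\frac{k_C}m\Big).$$

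*The constants depend only on $p,h,\varphi,g,c_0$. They are independent of $\nu$, $\kappa$ and $U$.*

Part (b) is (2) integrated against an arbitrary shell profile, with $\kappa(\kappa-\nu)^2$ in place of $\kappa^3$. For $h=\frac13$ and $U=\varepsilon^{1/3}$, $k_C$ is the Corrsin wavenumber. For $h=1$, it is the threshold $U^{1/2}$ discussed in [JW3].

Suppose the velocity self-averages at some rate, so that $\alpha_p(k,m)\lesssim(m/k)^\gamma$ with $\gamma>0$. Optimizing in $m$ gives the relative error $\mathrm{Pe}^{30/p}(k_C/k)^{\gamma/(1+\gamma)}$. If $p=\infty$, the law therefore holds throughout the inertial range for $k\gg k_C$. If the hypotheses hold for every finite $p$, it holds for large $k\ge k_C^{1+\epsilon}$, for any $\epsilon>0$. Part (a) excludes Gibson's spectrum in these ranges without any isotropy assumption.

The threshold $k_C$ is sharp. Under the law, the shell at $k$ dissipates an amount of order $\kappa k^2\Gamma_k^2=\chi(k_C/k)^{2+2h}$. For $k\ll k_C$, this would exceed the total dissipation $\chi$.

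### Synthetic and randomly stirred fields

Let $A>0$ and $s>0$ be arbitrary, and put
$$z(x,t)=A\sum_{\xi\in\mathbb Z^d\setminus0}|\xi|^{-s-d/2}Z_\xi(t)e^{i\xi\cdot x}.$$
The $Z_\xi$ are centered, measurable, stationary $\mathbb C^d$-valued processes, independent except that $Z_{-\xi}=\overline{Z_\xi}$. We assume $\sup_\xi\mathbb E|Z_\xi|^q<\infty$ for every $q$, and
$$\mathbb E\big[Z_\xi(t)\otimes\overline{Z_\xi(t')}\big]=\Phi_\xi(|t-t'|)\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad\Phi_\xi(0)=1.$$
We also assume that
$$\Lambda_\xi=\kappa|\xi|^2\int_0^\infty e^{-\kappa|\xi|^2\tau}\Phi_\xi(\tau)\,d\tau$$
has a limit $\Lambda$ as $|\xi|\to\infty$.

The energy spectrum is $k^{-1-2s}$, so $s=\frac13$ is the Kolmogorov case. Time-independent fields, and the time correlations of [JW2], have $\Lambda=1$. That paper requires $s>\frac12$ and small $A$.

**Theorem 4.** *Fix $t_0$. Almost surely the following holds. Suppose that either*

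*(i) $u=z$; or*

*(ii) the $Z_\xi$ are Ornstein–Uhlenbeck processes with $\Phi_\xi(\tau)=e^{-\nu|\xi|^2\tau}$, for any $\nu>0$, and near time $t_0$ the field $u$ is a bounded solution of (3) with $\mu=0$ and the white-in-time power-law force $f=(\partial_t-\nu\Delta)z$.*

*Let $\theta$ be a bounded weak solution of (1) near $t_0$, and let $\chi(t_0)=\kappa\int|\nabla\theta(x,t_0)|^2dx$. Then for every $\lambda>1$,*
$$\lim_{k\to\infty}\frac{\sum_{k\le|\xi|<\lambda k}|\hat\theta(\xi,t_0)|^2}{\sum_{k\le|\xi|<\lambda k}|\xi|^{-4}|\hat u(\xi,t_0)|^2}=\Lambda\,\frac{\chi(t_0)}{d\,\kappa^3}.$$
*The denominator is asymptotic to a positive constant times $k^{-2s-4}$.*

Solutions are taken weakly continuous in time. In case (ii), $\Lambda=\kappa/(\kappa+\nu)$.

**Theorem 5.** *Let $u=z$ be Gaussian and time-independent, with $0<s<1$, and let $\theta$ be the stationary solution of (1). For each $\epsilon\in(0,1)$,*
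$$\|Q\theta\|_2^2=(1+o(1))\,\frac{\chi}{d\kappa^3}\,\|\Delta^{-1}Qu\|_2^2\qquad(k\to\infty),$$
*uniformly over $1\le A/\kappa\le k^{1-\epsilon}$.*

### Method

We expand around the true gradient $\nabla\theta$, rather than in powers of $u$. This resembles the corrector expansion of homogenization and the paracontrolled ansatz of [GIP]. The commutator estimates are in the style of [CET].

For $k_C\ll k\ll\mathrm{Pe}$, sweeping by large eddies is stronger than diffusion and cannot be treated as an error. We keep it in the operator, where it is antisymmetric. The Navier–Stokes equations show that $Qu$ is swept by the same field, so the large terms cancel. Improved regularity along the coarse-scale flow is known for the Euler equations from [Is].

In Theorem 4(ii) we use the standard splitting into a Stokes part and a smoother remainder, as in [CG].

## 3. Preliminaries

**Lemma 6.** *Let $u$ be stationary and divergence free, with $\|u\|_q<\infty$ for some $3\le q<\infty$. Let $g(x,t)$ be bounded and stationary, with zero spatial mean. Then (1) has a unique bounded stationary mean-zero solution with $\|\nabla\theta\|_2<\infty$. With $\Theta=\|g\|_\infty/\kappa$ and $M=1+\|u\|_q/\kappa$,*
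$$\|\theta\|_\infty\le C\Theta,\qquad\|\nabla\theta\|_q\le C_q\Theta M,\qquad\|\nabla^2\theta\|_{q/2}\le C_q\Theta M^2.\tag{5}$$
*If $u$ is bounded, then almost surely $\sup_t\|\theta(t)\|_{C^{3/2}}\le C(\kappa,\|u\|_\infty)\|g\|_\infty$.*

*Proof.* First let $u$ be bounded and smooth in $x$. On mean-zero data, the propagator from time $\tau$ to time $t$ has $L^\infty$ operator norm at most $Ce^{-\kappa(t-\tau)}$, with $C$ independent of $u$. For $\kappa(t-\tau)\le1$, this is the maximum principle. For longer times, combine $L^2$ decay with Nash's drift-independent $L^2\to L^\infty$ bound over a time $1/\kappa$ [CKRZ, §5].

Duhamel's formula from $-\infty$ now defines a stationary solution with $\|\theta\|_\infty\le C\Theta$. Interior $W^{2,1}_p$ estimates for bounded coefficients [Kr] show that the norms in (5) are finite. With Sobolev embedding, they also give the $C^{3/2}$ bound.

Maximal regularity [Kr] states that $\kappa\|\nabla^2F\|_{L^p}\le C_p\|(\partial_t-\kappa\Delta)F\|_{L^p}$ on $\mathbb T^d\times\mathbb R$, for $1<p<\infty$. Apply it to $\theta$ times a cutoff $\zeta(t/T)$, take expectations, and let $T\to\infty$. This gives
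$$\kappa\|\nabla^2\theta\|_{q/2}\le C_q\big(\|g\|_\infty+\|u\|_q\|\nabla\theta\|_q\big).$$
The identity $\langle|\nabla\theta|^q\rangle=-\langle\theta\operatorname{div}(|\nabla\theta|^{q-2}\nabla\theta)\rangle$ and Hölder's inequality give
$$\|\nabla\theta\|_q^2\le C_q\|\theta\|_\infty\|\nabla^2\theta\|_{q/2}.$$
Together these prove (5).

For general $u$, multiply by the indicator of $\{\|u(t)\|_{L^q}\le n\}$ and mollify in $x$. This gives bounded stationary divergence-free fields $u_n\to u$ in $\|\cdot\|_q$, without increasing any of the norms $\|\cdot\|_p$. The energy identity yields
$$\kappa\|\nabla(\theta_n-\theta_{n'})\|_2\le\|u_n-u_{n'}\|_2\,\|\theta_{n'}\|_\infty.$$
So $\theta_n$ converges to a solution satisfying the stated bounds.

For any solution in the stated class we have $u\theta\in L^2$, so the energy identity is valid. Applied to a difference of two solutions, it gives uniqueness. ∎

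For fixed $k$, write
$$\bar F=S_{k/16}F,\qquad F'=F-\bar F,\qquad\tilde F=(S_{4k}-S_{k/8})F,\qquad[F]_p=\sup_{|y|\le1/k}\|\delta_yF\|_p.$$
Thus $\bar F$ has Fourier support in $|\xi|\le k/8$. The Fourier coefficients of $\tilde F$ and $F$ agree for $k/4\le|\xi|\le4k$.

A *$k$-multiplier* is convolution over $\mathbb R^d$ with $k^dH(k\,\cdot)$, where $H$ is a fixed Schwartz function, possibly matrix valued. Such an operator $K$ is bounded in every $\|\cdot\|_p$, uniformly in $k$. Moreover,
$$K(F_1F_2)-F_1KF_2=\int k^dH(ky)\,\delta_yF_1\;F_2(\cdot-y)\,dy,$$
and $\|\delta_yF\|_a\le(1+k|y|)[F]_a$. Hence
$$\|K(F_1F_2)-F_1KF_2\|_p\lesssim[F_1]_a\|F_2\|_b,\qquad\tfrac1p=\tfrac1a+\tfrac1b\le1.\tag{6}$$
Taking $F_2=1$ gives
$$\|F'\|_p+\|\tilde F\|_p+\|QF\|_p+k^{-1}\|\nabla\bar F\|_p\lesssim[F]_p\le k^{-1}\|\nabla F\|_p.\tag{7}$$
Also $[\bar F]_p\lesssim[F]_p$.

Finally, if $F$ has Fourier support in $k/4\le|\xi|\le4k$, then by [BCD, Lemma 2.4]
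$$\|e^{\tau\kappa\Delta}F\|_p\le Ce^{-c\kappa k^2\tau}\|F\|_p,\qquad1\le p\le\infty.\tag{8}$$

## 4. The closure estimate

Put $\mathcal L=\partial_t+\bar u\cdot\nabla-\kappa\Delta$ and $G=\nabla\bar\theta$. For the moment, let $\psi$ be any vector field that is absolutely continuous in time and has Fourier support in $k/2\le|\xi|\le2k$. Then
$$r=Q\theta-\psi\cdot G$$
has Fourier support in $3k/8\le|\xi|\le17k/8$. Summing over repeated indices, define
$$\begin{aligned}
I_1&=Q(\bar u\cdot\nabla\tilde\theta)-\bar u\cdot Q\nabla\tilde\theta,\\
I_2&=Q(u'\cdot\nabla\theta)-Qu'\cdot G,\\
I_3&=2\kappa\,\partial_j\psi_i\,\partial_jG_i,\\
I_4&=\psi_i\big\{\partial_iS_{k/16}(u\cdot\nabla\theta)-\bar u\cdot\partial_iS_{k/16}\nabla\theta\big\},\\
I_5&=(\mathcal L\psi+Qu)\cdot G.
\end{aligned}$$

The Fourier supports give $Qu'=Qu$, $Q\tilde\theta=Q\theta$ and $Q(\bar u\cdot\nabla\theta)=Q(\bar u\cdot\nabla\tilde\theta)$. Applying $Q$ to (1) therefore gives
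$$\mathcal LQ\theta=Qg-I_1-I_2-Qu\cdot G.$$
Applying $\nabla S_{k/16}$ to (1) and using the product rule gives
$$\mathcal L(\psi\cdot G)=\mathcal L\psi\cdot G+\psi\cdot\nabla\bar g-I_4-I_3.$$
Subtracting, we obtain
$$\mathcal Lr=Qg-\psi\cdot\nabla\bar g-I_1-I_2+I_3+I_4-I_5.\tag{9}$$
This computation is valid for weak solutions, because $Q\theta$, $G$ and $\psi$ are trigonometric polynomials with absolutely continuous coefficients.

**Proposition 7.** *Let $u$ be a Navier–Stokes flow, let $k>2k_f$, and let $\psi$ be given by (4). Let $\frac1\ell=\frac1p+\frac1a+\frac1b\le1$, and define $p^*,a^*$ by $\frac1p+\frac1{p^*}=\frac1a+\frac1{a^*}=\frac1\ell$. Assume that the norms in*
$$\mathcal E=\|Qg\|_\infty+[u]_a\|\nabla\tilde\theta\|_{a^*}+\|u'\|_p\Big([\nabla\theta]_{p^*}+\frac{(k[u]_a+\mu)\|\nabla\theta\|_b+\|\nabla g\|_\infty}{\kappa k^2}\Big)$$
*are finite. Then*
$$\kappa k^2\big(\|r\|_\ell+\|Q\theta-\psi\cdot\nabla\theta\|_\ell\big)\lesssim\mathcal E+\|\bar u\cdot\nabla r\|_\ell.\tag{10}$$
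*If $\ell=2$, the last term can be omitted. The implicit constants depend only on the cutoffs.*

*Proof.* Let $\mathbb P$ be the Leray projection and put $T=\Delta^{-1}Q\mathbb P$. Both $k^2T$ and $k\,T\partial_j$ are $k$-multipliers, and $(\kappa-\nu)\psi=Tu=Tu'$. Since $\kappa-\nu\ge\kappa/2$,
$$\|\psi\|_p+k^{-1}\|\nabla\psi\|_p\lesssim(\kappa k^2)^{-1}\|u'\|_p.\tag{11}$$
In particular, the two source terms in (9) have norm $\lesssim\mathcal E$.

*The terms $I_1,\dots,I_4$.* By (6), $\|I_1\|_\ell\lesssim[u]_a\|\nabla\tilde\theta\|_{a^*}$.

In $I_2$, write $G=\nabla\theta-(\nabla\theta)'$. Then (6), (7) and (11) give
$$\|I_2\|_\ell+\|I_3\|_\ell\lesssim\|u'\|_p[\nabla\theta]_{p^*}.$$

In $I_4$, write $\bar u=u-u'$. By (6) and (7), the expression in braces has $p^*$-norm $\lesssim k[u]_a\|\nabla\theta\|_b$. With (11), this gives $\|I_4\|_\ell\lesssim\mathcal E$.

*The term $I_5$.* This is the only step that uses (3). The operator $T$ annihilates the pressure and the force, so
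$$(\kappa-\nu)(\mathcal L\psi+Qu+\mu\psi)=\bar u_j\,T\partial_ju'-T\partial_j(u_ju).\tag{12}$$
Split $u_ju=\bar u_j\bar u+u_ju'+u_j'\bar u$. The first product has Fourier support in $|\xi|\le k/4$, so $T$ annihilates it. Since $\operatorname{div}u'=0$, the right side of (12) equals
$$-\big\{T\partial_j(u_ju')-u_j\,T\partial_ju'\big\}-u_j'\,T\partial_ju'-T(u'\cdot\nabla\bar u).$$
By (6) and (7), each of these three terms is $\lesssim k^{-1}[u]_a\|u'\|_p$ in the norm with exponent $(\frac1a+\frac1p)^{-1}$. Multiplying by $G$ and using (11) for the drag term, we get $\|I_5\|_\ell\lesssim\mathcal E$.

*Conclusion.* We have shown that $\|\mathcal Lr\|_\ell\lesssim\mathcal E$. Duhamel's formula, stationarity and (8) give
$$\kappa k^2\|r\|_\ell\lesssim\|(\partial_t-\kappa\Delta)r\|_\ell\lesssim\mathcal E+\|\bar u\cdot\nabla r\|_\ell.$$

If $\ell=2$, multiply $\mathcal Lr$ by $r$ and average. The time derivative vanishes by stationarity, and the transport term vanishes by incompressibility. Hence
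$$\tfrac9{64}\kappa k^2\|r\|_2^2\le\kappa\|\nabla r\|_2^2=\langle r\,\mathcal Lr\rangle\lesssim\mathcal E\|r\|_2.$$

Finally, $Q\theta-\psi\cdot\nabla\theta=r-\psi\cdot(\nabla\theta)'$. By (7) and (11), $\kappa k^2\|\psi\cdot(\nabla\theta)'\|_\ell\lesssim\mathcal E$. ∎

**Proof of Theorem 1.** By linearity, assume $\|g\|_{C^1}=1$. Take $p=a=b=q$, so that $\ell=q/3$ and $p^*=a^*=q/2$. By (5) and (7),
$$\|\nabla\tilde\theta\|_{q/2}+[\nabla\theta]_{q/2}\lesssim k^{-1},\qquad\|\nabla\theta\|_q\lesssim1.$$
Thus $\mathcal E\lesssim k^{-1}$. Also
$$\|r\|_{q/2}\lesssim k^{-2}\|\nabla^2\theta\|_{q/2}+\|\psi\|_q\|\nabla\theta\|_q\lesssim k^{-2}.$$
It follows that $\|\bar u\cdot\nabla r\|_{q/3}\lesssim Uk\|r\|_{q/2}\lesssim k^{-1}$. Now apply (10). ∎

## 5. Proof of Theorem 2

Take $Q=P_k$. Then $\|\psi\|_p\asymp k^{-2}\|P_ku\|_p$ for every $p$. Our upper bounds will be linear in some norm $\|g\|_{C^n}$, which has finite expectation. In proving them, we may therefore fix $g$ and normalize that norm to one.

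**Upper bounds in (a).** Since $u$ has mean zero, $\|u\|_3\lesssim U$. By (7), $\|\psi\|_3\lesssim k^{-7/3}$. Lemma 6 gives
$$\|\psi\cdot\nabla\theta\|_1\le\|\psi\|_3\|\nabla\theta\|_3\lesssim k^{-7/3}.$$
If $\|u\|_6\le U$, it also gives $\|\psi\cdot\nabla\theta\|_2\le\|\psi\|_3\|\nabla\theta\|_6\lesssim k^{-7/3}$. The two upper bounds follow from Theorem 1, with $q=3$ and $q=6$ respectively.

**Upper bound in (b).** Use Proposition 7 with $\ell=p$ and $a=b=\infty$. By Lemma 6, $\|\nabla\theta\|_\infty\lesssim1$ and $[\nabla\theta]_\infty\lesssim k^{-1/2}$. Summing dyadic blocks gives $\|u'\|_p\lesssim Bk^{-s}$.

The term $\|\bar u\cdot\nabla r\|_p\lesssim Uk\|r\|_p$ is absorbed by the left side of (10) when $k\ge k_1$. Hence
$$\|P_k\theta-\psi\cdot\nabla\theta\|_p\lesssim k^{-1}\|\tilde\theta\|_p+Bk^{-s-5/2}.\tag{13}$$
Moreover, $\|\psi\cdot\nabla\theta\|_p\lesssim k^{-2}\|P_ku\|_p\le Bk^{-s-2}$.

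Suppose $\|P_j\theta\|_p\lesssim Bj^{-\sigma}$ for all $j$. This holds for $\sigma=0$. The function $\tilde\theta$ is a sum of five blocks $P_j\theta$ with $k/4\le j\le4k$. So (13) improves $\sigma$ to $\min(\sigma+1,s+2)$, the range $k\le k_1$ being trivial. After finitely many steps we reach $\sigma=s+2$, and (13) becomes
$$\|P_k\theta-\psi\cdot\nabla\theta\|_p\lesssim Bk^{-s-5/2}.\tag{14}$$
This proves the upper bound.

**Lower bounds.** We must exclude the possibility that $\psi$ is nearly orthogonal to $\nabla\theta$, or lives where $\nabla\theta$ is small. We show that this cannot happen simultaneously for a suitable finite set of sources.

Let $N$ be an integer, to be chosen independently of $k$ and $\nu$. Let $g_1,\dots,g_{2d}$ be the functions $\cos Nx_j$ and $\sin Nx_j$, and let $\theta_i$ be the stationary solution with source $g_i$.

The map $g\mapsto\|P_k\theta\|_p$ is a continuous seminorm. Conditioning on the coefficient of $g_i$ and applying Jensen's inequality, we get
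$$\mathbb E_g\|P_k\theta\|_p\ge c_N\sum_{i=1}^{2d}\|P_k\theta_i\|_p,\tag{15}$$
where $c_N>0$ depends only on $N$ and the $\gamma_n$.

Write $\theta_i=(\kappa N^2)^{-1}g_i+\vartheta_i$. Then
$$(\partial_t+u\cdot\nabla-\kappa\Delta)\vartheta_i=-(\kappa N^2)^{-1}\operatorname{div}(ug_i).\tag{16}$$
Since $\sum_i|\psi\cdot\nabla g_i|^2=N^2|\psi|^2$, we have pointwise
$$\sum_i|\psi\cdot\nabla\theta_i|\ge|\psi|\Big(\frac1{\kappa N}-\sum_i|\nabla\vartheta_i|\Big).\tag{17}$$

*Case (a).* The energy identity for (16) gives $\|\nabla\vartheta_i\|_2\le\|u\|_2/(\kappa N)^2$. At the wavenumbers considered, Hölder's inequality gives
$$\|\psi\|_1\ge\|\psi\|_2^4/\|\psi\|_3^3\gtrsim k^{-7/3}.$$
Averaging (17), we obtain
$$\sum_i\|\psi\cdot\nabla\theta_i\|_1\ge(cN^{-1}-CN^{-2})\,k^{-7/3}.$$
Fix $N$ so that the coefficient is positive. By Theorem 1, $\|P_k\theta_i-\psi\cdot\nabla\theta_i\|_1\lesssim k^{-3}$, which is negligible for large $k$. Now (15) proves the lower bound in $\|\cdot\|_1$, and hence also in $\|\cdot\|_2$.

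*Case (b).* The right side of (16) is bounded by $C/N$, so Lemma 6 gives $\sup_t\|\vartheta_i\|_{C^{3/2}}\le C/N$. The energy estimate and Poincaré's inequality give
$$\tfrac d{dt}\|\vartheta_i\|_{L^2}^2+\kappa\|\vartheta_i\|_{L^2}^2\le CN^{-4}.$$
As $\vartheta_i$ is bounded for all $t\in\mathbb R$, it follows that $\sup_t\|\vartheta_i\|_{L^2}\le C/N^2$.

By interpolation, $\|\nabla\vartheta_i\|_\infty=o(1/N)$, uniformly over $\|u\|_\infty\le U$. For a fixed large $N$, (17) therefore gives
$$\sum_i\|\psi\cdot\nabla\theta_i\|_p\ge(2\kappa N)^{-1}\|\psi\|_p\gtrsim k^{-2}\|P_ku\|_p.$$
Combine this with (14), applied to each $\theta_i$, and with (15). ∎

## 6. Proof of Theorem 3

Rescale time by $U$ and replace $(u,\theta)$ by $(u/U,U\theta)$. This leaves $g$ and the assertions unchanged. We may thus assume
$$U=1,\qquad\mu\le1,\qquad\kappa=\mathrm{Pe}^{-1}=k_C^{-1-h}.$$
Since $u$ has mean zero, $\|u\|_p\lesssim1$. Set
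$$D=\|\nabla\theta\|_2=(\chi/\kappa)^{1/2},\qquad L=\mathrm{Pe}^{6/p},\qquad\tfrac1{p^*}=\tfrac12-\tfrac1p,\qquad\tfrac1b=\tfrac12-\tfrac2p.$$
We first bound the norms of $\theta$ that occur in $\mathcal E$ by the actual dissipation, whose size we do not know.

**Step 1: first derivatives.** Testing (1) with $g$ gives
$$\|g\|_2^2=\langle g\,u\cdot\nabla\theta\rangle+\kappa\langle\nabla g\cdot\nabla\theta\rangle\lesssim D.$$
Thus $D\gtrsim1$. Lemma 6 gives the crude bounds $\|\nabla\theta\|_6\lesssim\mathrm{Pe}^2$ and $\|\nabla^2\theta\|_3\lesssim\mathrm{Pe}^3$.

Interpolate between the exponents $2$ and $6$, with weights $3/p$ and $6/p$ on the latter. This gives
$$\|\nabla\theta\|_{p^*}\lesssim LD,\qquad\|\nabla\theta\|_b\lesssim L^2D.\tag{18}$$

**Step 2: second derivatives.** Let $v=S_{k_C}u$. By (7), used at scale $16k_C$,
$$\|\nabla v\|_p\lesssim k_C^{1-h}=\kappa k_C^2,\qquad\|u-v\|_p\lesssim k_C^{-h}=\kappa k_C.$$
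Let $H=\|\nabla^2\theta\|_2=\|\Delta\theta\|_2$. Both $\partial_t\theta$ and $\Delta\theta$ are square integrable by Lemma 6, so we may test (1) with $-\Delta\theta$:
$$\kappa H^2=-\langle\partial_iv_j\,\partial_j\theta\,\partial_i\theta\rangle+\langle((u-v)\cdot\nabla\theta)\,\Delta\theta\rangle+\langle\nabla g\cdot\nabla\theta\rangle.$$
The last term is $\lesssim D\lesssim\kappa k_C^2D^2$, because $\kappa k_C^2\ge1$. By (18),
$$H^2\lesssim Lk_C^2D^2+Lk_CDH.$$
Hence $H\lesssim Lk_CD$. Interpolating between the exponents $2$ and $3$, with weight $6/p$ on the latter, gives
$$\|\nabla^2\theta\|_{p^*}\lesssim L^4k_CD.\tag{19}$$

**Step 3: part (a).** Apply Proposition 7 with $\ell=2$ and $a=p$. We have $[u]_p+\|u'\|_p\lesssim k^{-h}$ and $\|Qg\|_\infty\lesssim k^{-2}$. Also
$$\frac{k[u]_p+\mu+\|\nabla g\|_\infty}{\kappa k^2}\lesssim\frac{k^{1-h}}{\kappa k^2}=\Big(\frac{k_C}k\Big)^{1+h}\le\frac{k_C}k.$$
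With (7), (18) and (19), this gives $\mathcal E\lesssim L^4Dk^{-h}\,k_C/k$. Since $\Gamma_k=Dk^{-2-h}/\kappa$,
$$\|Q\theta-\psi\cdot\nabla\theta\|_2\lesssim L^4\,\frac{k_C}k\,\Gamma_k.\tag{20}$$
Finally, $\|\psi\cdot\nabla\theta\|_2\le\|\psi\|_p\|\nabla\theta\|_{p^*}\lesssim L\Gamma_k$. This proves (a).

**Step 4: part (b).** The lower bound on $\|Qu\|_2$ gives $\|\psi\|_p\lesssim\|\psi\|_2$ and $\Gamma_k\lesssim D\|\psi\|_2$. Put
$$R=\psi\otimes\psi-\tfrac1d\|\psi\|_2^2I,\qquad W=\nabla\theta\otimes\nabla\theta.$$
Since $S_m$ is self-adjoint,
$$\|\psi\cdot\nabla\theta\|_2^2-\tfrac1dD^2\|\psi\|_2^2=\langle S_mR:W\rangle+\langle R:(1-S_m)W\rangle.$$
The exponents $p/2$ and $p^*/2$ are conjugate. By (7), (18) and (19),
$$\|W\|_{p^*/2}\lesssim L^2D^2,\qquad\|(1-S_m)W\|_{p^*/2}\lesssim m^{-1}\|\nabla W\|_{p^*/2}\lesssim L^5D^2\,\frac{k_C}m.$$
Therefore
$$\left|\frac{d\,\|\psi\cdot\nabla\theta\|_2^2}{D^2\|\psi\|_2^2}-1\right|\lesssim L^5\Big(\alpha_p(k,m)+\frac{k_C}m\Big).$$
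Use $|x-1|\le|x^2-1|$ for $x\ge0$, and then (20). As $L^5=\mathrm{Pe}^{30/p}$ and $m\le k$, this proves (b). ∎

## 7. Random fields

### Proof of Theorem 4

Work on an open time interval containing $t_0$ on which the hypotheses hold. Write $F_k\prec k^a$ if
$$\|F_k\|_{L^q(\mathbb T^d\times J)}\le Ck^{a+\epsilon}\qquad(k\ge1)$$
for every compact subinterval $J$, every $q<\infty$ and every $\epsilon>0$. The constant may depend on $J,q,\epsilon$ and the realization. Estimates (6)–(8) hold in these norms as well.

For $a\ge0$, write $F\in\mathcal C^a$ if $F\prec1$ and $(1-S_k)F\prec k^{-a}$. For $a>0$, summing dyadic blocks shows that the second condition is equivalent to $P_kF\prec k^{-a}$. Each $\mathcal C^a$ is an algebra, because $1-S_k$ annihilates $S_{k/4}F_1\,S_{k/4}F_2$.

We use the following smoothing property.

**(H)** *Suppose $F_k$ has Fourier support in $k/4\le|\xi|\le4k$, $F_k\prec1$, and $(\partial_t-\kappa\Delta)F_k\prec k^a$. Then $\sup_{\mathbb T^d\times J}|F_k|\le Ck^{a-2+\epsilon}$ for all $J$ and $\epsilon>0$.*

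To prove (H), multiply by a time cutoff equal to one near $J$, and apply Duhamel's formula and (8). The derivative of the cutoff contributes an exponentially small term. For the remaining term, Hölder's inequality in time gives a factor $k^{-2+2/q}$, and Bernstein's inequality in space costs $k^{d/q}$. Take $q$ large.

**Step 1: regularity.** Let
$$\Psi(t)=-\int_0^\infty e^{\kappa\tau\Delta}z(t-\tau)\,d\tau,$$
so that $(\partial_t-\kappa\Delta)\Psi=-z$. The Marcinkiewicz–Zygmund inequality for independent centered sums gives
$$\mathbb E|(1-S_k)z(x,t)|^q\lesssim k^{-sq},\qquad\mathbb E|(1-S_k)\Psi(x,t)|^q\lesssim k^{-(s+2)q}.$$
By Borel–Cantelli along dyadic $k$, almost surely $z\in\mathcal C^s$ and $\Psi\in\mathcal C^{s+2}$.

In case (ii),
$$(\partial_t-\nu\Delta)(u-z)=-\mathbb P\operatorname{div}(u\otimes u).$$
If $u\in\mathcal C^a$, then (H), with $\nu$ in place of $\kappa$, gives $u-z\in\mathcal C^{a+1}$. Starting from $a=0$, we reach $u\in\mathcal C^s$ in finitely many steps. One more application of (H) gives
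$$\sup_{\mathbb T^d\times J}|Q(u-z)|\le Ck^{-s-1+\epsilon}.\tag{21}$$
In case (i), both conclusions are immediate.

The same iteration, applied to $(\partial_t-\kappa\Delta)\theta=g-\operatorname{div}(u\theta)$, gives $\theta\in\mathcal C^{s+1}$. Then $u\cdot\nabla\theta\in\mathcal C^s$, and (H) yields
$$\sup_{\mathbb T^d\times J}|P_k\theta|\le Ck^{-s-2+\epsilon}.$$
In particular, $\nabla^2\theta$ is locally bounded, and $G\to\nabla\theta$ uniformly at time $t_0$.

**Step 2: closure.** Use (9) with $\psi=Q\Psi$. Then $\psi\prec k^{-s-2}$ and $r\prec k^{-s-2}$. By (21),
$$\mathcal L\psi+Qu=\bar u\cdot\nabla\psi+Q(u-z)\prec k^{-s-1}.$$
So $I_5\prec k^{-s-1}$. The other terms satisfy the same bound, by (6) and (7):

- $I_1$, because $\nabla\tilde\theta\prec k^{-s-1}$;
- $I_2$ and $I_3$, because $u'\prec k^{-s}$, $\nabla\psi\prec k^{-s-1}$ and $\nabla^2\theta\prec1$;
- $I_4$, because its expression in braces is $\prec k$.

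The source terms and $\bar u\cdot\nabla r$ are also $\prec k^{-s-1}$. Hence (H) gives, at time $t_0$,
$$\sup_x|Q\theta-\psi\cdot G|\le Ck^{-s-3+\epsilon}.\tag{22}$$

**Step 3: equidistribution.** Consider the positive semidefinite matrix field $M_k=k^{2s+4}\,\psi\otimes\psi$ at time $t_0$. The coefficients $\hat\Psi(\xi,t_0)$ are centered and independent up to conjugation. Their covariance is
$$A^2\kappa^{-2}|\xi|^{-2s-d-4}\,\Lambda_\xi\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).$$
This follows from the identity
$$\int_0^\infty\!\!\int_0^\infty e^{-a(\tau+\tau')}\Phi(|\tau-\tau'|)\,d\tau\,d\tau'=\frac1a\int_0^\infty e^{-a\tau}\Phi(\tau)\,d\tau.$$

Fix $n\in\mathbb Z^d$. The Fourier coefficient
$$\hat M_k(n)=k^{2s+4}\sum_\xi\hat\psi(\xi)\otimes\hat\psi(n-\xi)$$
is a sum of $O(k^d)$ terms. Each has second moment $O(k^{-2d})$ and is independent of all but a bounded number of the others. So $\hat M_k(n)$ has variance $O(k^{-d})$.

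If $n\ne0$ and $k>|n|$, the two factors in each nonzero term are independent, so the mean is zero. If $n=0$, the mean is a Riemann sum converging to
$$\frac{\Lambda c_\varphi}{d\kappa^2}\,I,\qquad c_\varphi=(d-1)A^2\int_{\mathbb R^d}\varphi(\eta)^2|\eta|^{-2s-d-4}\,d\eta.$$

Since $\sum_kk^{-d}<\infty$, almost surely every Fourier coefficient converges along integer $k$. The masses $\int\operatorname{tr}M_k$ are then bounded. Hence $M_k$ converges, as a measure, to the constant matrix above.

This convergence holds against all continuous test functions on a single event of probability one. We may therefore test against $\nabla\theta\otimes\nabla\theta$, although it depends on $z$. With (22) and the uniform convergence of $G$, we obtain
$$k^{2s+4}\int|Q\theta(x,t_0)|^2dx\longrightarrow c_\varphi\,\frac{\Lambda\chi(t_0)}{d\kappa^3}.\tag{23}$$
The same variance computation for $\Delta^{-1}Qz$, together with (21), gives
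$$k^{2s+4}\int|\Delta^{-1}Qu(x,t_0)|^2dx\longrightarrow c_\varphi.\tag{24}$$

**Step 4: sharp shells.** The limits (23) and (24) hold simultaneously for any countable family of profiles $\varphi$. Choose the family so that, for each $1<\lambda<2$, the indicator of $\{1\le|\eta|<\lambda\}$ lies, with a margin at the edges, between the squares of two profiles whose constants $c_\varphi$ are arbitrarily close.

Squeezing gives (23) and (24) for sharp shells. The margin allows us to pass from integer to real $k$. Wider shells are finite unions of these. ∎

### Proof of Theorem 5

For every finite $p$, we have $\|\delta_yu\|_p\le C_pA|y|^s$, where we may take $C_p\ge1$. For large $k$, we also have $\|Qu\|_2\gtrsim Ak^{-s}$.

Repeat the proof of Theorem 3 with $h=s$, $U=C_pA$ and $\nu=\mu=0$. Equation (3) was used only to bound $I_5$. For a time-independent field, $\mathcal L\psi+Qu=\bar u\cdot\nabla\psi$. In the normalization of Section 6, this gives
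$$\|I_5\|_2\lesssim\|u\|_p\|\nabla\psi\|_p\|\nabla\theta\|_b\lesssim L^2Dk^{-h}\,\frac{\mathrm{Pe}}k.$$
So Theorem 3(b) holds with the additional term $\mathrm{Pe}/k$ inside the parentheses.

Let $1\le m<k/2$. By the symmetries of the lattice, $\mathbb E\,S_m(\psi\otimes\psi)(x)=\frac1d\|\psi\|_2^2I$.

The Fourier expansion of $S_m(\psi\otimes\psi)(x)$ has $O(k^dm^d)$ terms, indexed by pairs $(\xi,\eta)$. Each has second moment $O(k^{-2d}\|\psi\|_2^4)$. Two terms are uncorrelated unless their indices agree up to order and signs. The variance is therefore $O((m/k)^d\|\psi\|_2^4)$.

All moments of a quadratic polynomial in Gaussian variables are comparable, so
$$\alpha_p(k,m)\le C_p(m/k)^{d/2}.$$
Take $m=k^{1-\epsilon/2}$. Since $k_C\le\mathrm{Pe}\lesssim k^{1-\epsilon}$, we have $k_C\le m<k/2$ for large $k$. The total relative error is $O(k^{30/p-\epsilon/2})$, which tends to zero once $p>60/\epsilon$. ∎
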